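\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{frontmatter}

\title{Bifurcation of forty-two limit cycles from a nilpotent bi-center
in $Z_2$-equivariant cubic switching systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cyclicity of two symmetric nilpotent centers in planar
$Z_2$-equivariant cubic switching systems. For an explicit nilpotent
bi-center, we prove that arbitrarily small perturbations within this class
produce at least $42$ small-amplitude crossing limit cycles, $21$ around each
singular point. The previous lower bound, due to Chen, Li, Tian and Yu, was
$20$. We reduce the Melnikov function to a sum of two Abelian integrals and move
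the degenerate singular points off the switching line, so that most parameters
create a limit cycle on each side of a singular level. The proof uses no machine
computation.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Switching systems are differential systems whose vector field changes across a
curve. They model dry friction, electronic converters and many other nonsmooth
processes; see \cite{Filippov} for the basic theory. One of the main questions
about them is the cyclicity problem: how many limit cycles can a small
perturbation create near a center? We consider it for the $Z_2$-equivariant cubic
switching systems
\begin{equation}\label{sys}
(\dot x,\dot y)=
\begin{cases}
X(x,y), & \text{if } y>0,\\
-X(-x,-y), & \text{if } y<0,
\end{cases}
\end{equation}
where $X$ is a real polynomial vector field of degree at most three. The distance
between two such systems is the largest difference between corresponding
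coefficients. We count only \emph{crossing} limit cycles, that is, isolated
periodic orbits which pass transversally through the $x$-axis.

Let us recall what is known. Guo, Yu and Chen \cite{GYC} and Yu, Han and Zhang
\cite{YHZ} obtained $18$ limit cycles around two symmetric elementary singular
points of cubic switching systems. Ji and Sun \cite{JS} found $22$, with
distribution $(11,11)$, by perturbing a symmetric piecewise cubic system with two
centers. When the two cubic fields are independent, so that there are twice as
many coefficients as in \eqref{sys}, Gouveia and Torregrosa \cite{GT} obtained
$26$ limit cycles around one point. Fazoli, Gouveia and Novaes \cite{FGN} recently
raised this number to $31$. For smooth cubic systems, Chen, He and Jia \cite{CHJ}
have announced $25$ limit cycles. The cycles of any smooth cubic system can be
translated into $y>0$ and thus appear twice in \eqref{sys}. Such cycles are not
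crossing, however, and this gives no bound for the cyclicity of a bi-center.

Less is known for nilpotent singular points. Li, Liu, Liu and Yu \cite{LLLY}
obtained $12$ limit cycles from two nilpotent points of a smooth
$Z_2$-equivariant cubic system. Chen, Li, Tian and Yu \cite{CLTY} gave six
conditions under which $(\pm1,0)$ form a nilpotent bi-center of \eqref{sys}. They
obtained $20$ limit cycles, with distribution $(10,10)$, by Hopf and pseudo-Hopf
bifurcations.

In this paper we increase this bound from $20$ to $42$. We do not compute Lyapunov
constants. We perturb a piecewise Hamiltonian bi-center so that a small crossing
orbit passes through two cusps, and we then unfold the cusps in several steps.
That one coefficient of a Melnikov function can give limit cycles on both sides of
a cuspidal loop is known from Han, Zang and Yang \cite{HZY}; see \cite{AZK} for
cusps of higher order and \cite{DRS} for the unfolding of cuspidal loops.
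Simultaneous bifurcation from adjacent period annuli is also used in \cite{CHJ}.
Our contribution is to produce this situation inside an arbitrarily small
neighborhood of the bi-center, and to let two cusps of different orders dominate
the Melnikov function in turn.

Section 2 describes the unperturbed system and states the results. Section 3
contains three lemmas on Abelian integrals. The two theorems are proved in
Sections 4 and 5, and Section 6 lists some open questions.

\section{The unperturbed system and the main results}

The nilpotent systems studied in \cite{CLTY} are the systems \eqref{sys} with
\begin{equation}\label{nf}
X=\begin{pmatrix}
a_{21}(x^2-1)y+a_{02}y^2+a_{12}xy^2+a_{03}y^3\\[0.5ex]
(x^2-1)(\tfrac12x+b_{21}y)+b_{02}y^2+b_{12}xy^2+b_{03}y^3
\end{pmatrix}.
\end{equation}
The $20$ limit cycles are constructed there under the last of the six bi-center
conditions I--VI, namely
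\[
\mathrm{VI}:\quad
\begin{aligned}
&a_{21}+b_{12}=a_{12}+3b_{03}=b_{02}=b_{21}=0,\\
&\text{and either } a_{02}+|a_{12}|<0 \text{ or } a_{02}=a_{12}<0.
\end{aligned}
\]
We fix $\gamma>0$ and take $X=(-H_y,H_x)$, where
\[
H(x,y)=\tfrac18(x^2+y^2-1)^2+\gamma(1+x)y^3 .
\]
Then \eqref{sys} becomes
\begin{equation}\label{base}
\begin{aligned}
\dot x&=-\tfrac12y(x^2+y^2-1)-3\gamma xy^2-3\gamma y|y|,\\
\dot y&=\tfrac12x(x^2+y^2-1)+\gamma y^3 .
\end{aligned}
\end{equation}
This system has the form \eqref{nf} and satisfies VI, with
$a_{21}=a_{03}=-b_{12}=-\frac12$ and $a_{02}=a_{12}=-3b_{03}=-3\gamma$.

By symmetry, the lower system near $(1,0)$ is a copy of the upper system near
$(-1,0)$. We therefore work with the upper system at the two points
\[
p_5=(-1,0),\qquad p_3=(1,0).
\]
Let $\mathcal P_2$ be the space of polynomials in $x,y$ of degree at most two. For
small $\lambda\in\mathcal P_2$ put $H_\lambda=H+y\lambda(x,y)$. Note that
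$H_\lambda(x,0)=(x^2-1)^2/8$ is even and does not depend on $\lambda$. Since
$H_{xx}(p_n)=1$, the equation $\partial_xH_\lambda=0$ defines an analytic curve
$x=x_n(y,\lambda)$ through $p_n$, for $n=3,5$. By the Morse lemma with parameters,
there are coordinates $(u,y)$ near $p_n$, analytic in $(x,y,\lambda)$, with
$\partial u/\partial x>0$ and
\begin{equation}\label{morse}
H_\lambda=u^2+U_n(y,\lambda),\qquad
U_n(y,\lambda)=H_\lambda(x_n(y,\lambda),y).
\end{equation}
In particular $U_n(0,\lambda)=0$.

\begin{proposition}\label{prop}
\begin{enumerate}
\item[(a)] $U_n(y,0)=\kappa_ny^n+O(y^{n+1})$, where $\kappa_5=\gamma/2$ and
$\kappa_3=2\gamma$. The points $(\pm1,0)$ form a nilpotent bi-center of
\eqref{base}.
\item[(b)] The linear map
$\varphi\mapsto\big(\varphi(x_5(y,0),y),\,\varphi(x_3(y,0),y)\big)$
is a bijection from $\mathcal P_2$ onto
$\mathbb R[y]/(y^4)\oplus\mathbb R[y]/(y^2)$.
\end{enumerate}
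\end{proposition}

\begin{proof}
Put $w=x^2+y^2-1$, so that $H_x=\frac12xw+\gamma y^3$. Then
\[
\begin{aligned}
&w=2\gamma y^3+O(y^4), && x+1=\tfrac12y^2+O(y^3) &&\text{on } x=x_5(y,0),\\
&w=O(y^3), && x+1=2+O(y^2) &&\text{on } x=x_3(y,0).
\end{aligned}
\]
This gives the expansions in (a). For small $k>0$ let
$x_\pm=(1\pm\sqrt{8k})^{1/2}$. By \eqref{morse}, the level $H=k$ contains two orbit
arcs in $y\ge0$: an arc $\Gamma_3$ from $(x_+,0)$ to $(x_-,0)$, and an arc
$\Gamma_5$ from $(-x_-,0)$ to $(-x_+,0)$. Hence $\Gamma_3\cup(-\Gamma_5)$ is a
closed orbit of \eqref{base} around $(1,0)$, which proves (a).

For (b), write an element of the kernel as
\[
\varphi=\varphi_0+\varphi_1y+(\varphi_2+\varphi_3y)(x+1)+\varphi_4y^2+\varphi_5w .
\]
The terms of orders $0$ and $1$ at $p_5$ give $\varphi_0=\varphi_1=0$. The same
terms at $p_3$ then give $\varphi_2=\varphi_3=0$. Finally, the terms of orders $2$
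and $3$ at $p_5$ give $\varphi_4=\varphi_5=0$. Both spaces have dimension six, so
the map is bijective.
\end{proof}

We shall see that rescaled Melnikov functions of systems near \eqref{base}
approximate every function of the form
\begin{equation}\label{model}
m(h)=\alpha h^{1/2}+\beta h^{3/2}
+\sum_{n=3,5}\int_0^{Y_n(h)}P_n(Y)\sqrt{h-V_n(Y)}\,dY,\qquad h>0 .
\end{equation}
Here $\alpha,\beta\in\mathbb R$, $V_n$ is a monic polynomial of degree $n$ with
$V_n(0)=0$, $P_n$ is a polynomial of degree at most $n-2$, and $Y_n(h)$ is the
smallest positive root of $V_n=h$.

A level $h$ is \emph{regular} if both roots $Y_n(h)$ are simple. We say that a
function has $N$ \emph{regular sign changes} if there are $N$ compact intervals of
regular levels, with disjoint interiors, such that the function takes nonzero
values of opposite signs at the two ends of each interval.

\begin{theorem}\label{thmA}
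There is a function of the form \eqref{model} with $21$ regular sign changes.
\end{theorem}

This leads to our main result.

\begin{theorem}\label{thmB}
Let $\gamma>0$. For every $\delta>0$ there is a system \eqref{sys}, at distance
less than $\delta$ from system \eqref{base}, with at least $42$ crossing limit
cycles. Of these, $21$ are nested around $(1,0)$ and lie in the
$\delta$-neighborhood of that point. The other $21$ are their symmetric images
around $(-1,0)$.
\end{theorem}

In Theorem \ref{thmB} the bi-center does not depend on $\delta$. In
\cite[Section 5]{CLTY} the coefficients of the bi-center are rescaled together with
the small parameter. If this is allowed, our bound holds under all six conditions.

\begin{corollary}\label{cor}
For each of the conditions {\rm I--VI} of {\rm\cite{CLTY}} and each $\delta>0$,
there is a system \eqref{nf} satisfying that condition, and a system \eqref{sys}
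within distance $\delta$ of it which has $21$ crossing limit cycles in the
$\delta$-neighborhood of each of the points $(\pm1,0)$.
\end{corollary}

\section{Regularized Abelian integrals}

It is convenient to move the lower limit of integration in \eqref{model} to
$-\infty$. Let $W$ be a monic polynomial of degree $3$ or $5$, and let $f$ be a
polynomial with $\deg f<\deg W$. For $\eta\in\mathbb R$, let $y_W(\eta)$ be the
smallest real root of $W=\eta$. We call $\eta$ regular if this root is simple.
Regularity is an open condition on $(\eta,W)$, and $y_W(\eta)$ is analytic where it
holds.

Choose $L\ge0$ such that $W<0$ on $(-\infty,-L)$ and $f/\sqrt{-W}$ is integrable on
$(-L-1,-L)$. Define
\begin{equation}\label{Phi}
\Phi_L[f,W](\eta)=\int_{\mathbb R}f\,\Big\{\mathbf 1_{y<y_W(\eta)}\sqrt{\eta-W}
-\mathbf 1_{y<-L}\Big(\sqrt{-W}+\frac{\eta}{2\sqrt{-W}}\Big)\Big\}\,dy .
\end{equation}
The integrand is $O(|f||W|^{-3/2})$ at $-\infty$, so the integral converges. It is
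analytic in $\eta$ at regular levels. Changing $L$, or adding the same constant to
$W$ and $\eta$, changes it only by an affine function of $\eta$.

The first lemma describes $\Phi_0$ near a cusp. Expansions of this kind appear in
\cite{HZY,AZK}.

\begin{lemma}\label{lem1}
Suppose that $W'(y)>0$ for $y\neq0$ and $W=\kappa y^n+O(y^{n+1})$ with $\kappa>0$.
Then $\Phi_0[W',W]=0$. Moreover, let $(n,k)$ be a pair in the table below with
$k<\deg W$, and put $s=(k+1)/n$. Then there is a constant $A$ such that, as
$\eta\to0^\pm$,
\[
\Phi_0[y^k,W](\eta)=A\eta^2+\frac{B(s,3/2)}{n\kappa^{s}}
\big(C_\pm+o(1)\big)|\eta|^{s+1/2},
\]
where $B$ is the Beta function and
\[
C_-=-(-1)^k\tan\pi s,\qquad C_+=1+\frac{(-1)^k}{\cos\pi s}.
\]
The exponents and the signs of $(C_-,C_+)$ are as follows.
\[
\begin{array}{c|ccccc}
(n,k)&(5,2)&(3,1)&(5,3)&(3,3)&(3,4)\\ \hline
s+1/2&11/10&7/6&13/10&11/6&13/6\\
\text{signs}&(+,-)&(-,+)&(-,+)&(+,+)&(+,+)
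\end{array}
\]
\end{lemma}

\begin{proof}
Taking $W$ as the variable of integration, we get
\[
\Phi_0[W',W](\eta)=\lim_{T\to\infty}
\Big(\tfrac23(T+\eta)^{3/2}-\tfrac23T^{3/2}-\eta T^{1/2}\Big)=0 .
\]

Write $w_+^p=w^p$ for $w>0$ and $w_+^p=0$ otherwise. The expression in braces in
\eqref{Phi} is $K(\eta,-W)$, where
\[
K(\eta,w)=(\eta+w)_+^{1/2}-w_+^{1/2}-\tfrac12\eta w_+^{-1/2}.
\]
For $(n,k)=(3,4)$ we add $\frac18\eta^2w_+^{-3/2}$ to $K$. This changes the integral
by a finite multiple of $\eta^2$, which accounts for $A$. In the other cases we take
$A=0$.

For $w>0$, $|K(\pm1,w)|$ is bounded by a constant times
$\min(w^{-1/2},w^{-3/2})$, or by a constant times $\min(w^{-3/2},w^{-5/2})$ in the
case $(3,4)$. Also $|W(y)|\ge\kappa'|y|^n$ on $\mathbb R$ for some $\kappa'>0$. We
substitute $y=(|\eta|/\kappa)^{1/n}t$ and use that $K$ is homogeneous of degree
$1/2$. By dominated convergence,
\[
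\frac{n\kappa^s}{|\eta|^{s+1/2}}\int_{\mathbb R}y^kK(\eta,-W)\,dy
\longrightarrow n\int_{\mathbb R}t^kK(\pm1,-t^n)\,dt .
\]
The half-line $t>0$ contributes $B(s,3/2)$ for the upper sign and $0$ for the lower
sign. The half-line $t<0$ contributes $(-1)^k\int_0^\infty w^{s-1}K(\pm1,w)\,dw$.
After the substitution $v=1/w$, these are Euler integrals with the Taylor terms at
$v=0$ subtracted. They are therefore given by the analytic continuation of the Beta
function, and the reflection formula yields
\[
\begin{aligned}
\int_0^\infty w^{s-1}K(1,w)\,dw&=B(s,-s-\tfrac12)=\frac{B(s,\frac32)}{\cos\pi s},\\
\int_0^\infty w^{s-1}K(-1,w)\,dw&=B(-s-\tfrac12,\tfrac32)=-B(s,\tfrac32)\tan\pi s .
\end{aligned}
\]
This gives $C_\pm$.
\end{proof}

Next we split an ordinary cusp into a saddle and a center. The limit object is
\[
\Psi_g(\xi)=\Phi_1[t+g,\;t^3-t^2](\xi),\qquad g\in\mathbb R .
\]
Every level of $t^3-t^2$ is regular except the saddle level $\xi=0$.

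\begin{lemma}\label{lem2}
Let $W$ be as in Lemma {\rm\ref{lem1}} with $n=3$, and let $f=ey+O(y^2)$ with
$\deg f\le\deg W-2$. Put $W_r=W-\kappa ry^2$ and $f_r=f+erg$. Then, as $r\to0^+$,
\begin{align}
\Phi_r[f_r,W_r](\eta)&\to\Phi_0[f,W](\eta) &&\text{for } \eta\ne0,\label{outer}\\
r^{-7/2}\,\Phi_r[f_r,W_r](\kappa r^3\xi)&\to e\sqrt\kappa\,\Psi_g(\xi)
&&\text{for }\xi\ne0.\label{inner}
\end{align}
If $\xi$ ranges over a compact subset of $\mathbb R\setminus\{0\}$, the levels
$\kappa r^3\xi$ are regular for $W_r$ when $r$ is small.
\end{lemma}

\begin{proof}
For $y<0$ we have $-W_r\ge-W\ge\kappa'|y|^3$. On $[-1,-r]$ we have
$|f_r|\le C|y|$, so the subtracted terms in \eqref{Phi} contribute $O(|y|^{-1/2})$
to the integrand there, uniformly in $r$. The bound at $-\infty$ is also uniform,
and $y_{W_r}(\eta)\to y_W(\eta)$. Dominated convergence gives \eqref{outer}.

Now put $y=rt$. Then $W_r/(\kappa r^3)\to t^3-t^2$ and $f_r/r\to e(t+g)$ in $C^1$ on
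compact sets. Together with the lower bound for $-W_r$, this gives the convergence
of the smallest root and the assertion on regularity. The rescaled integrand is
$O(|t|^{3-9/2})$ at $-\infty$, uniformly in $r$, and \eqref{inner} follows.
\end{proof}

For $W=y^3$ and $f=y$, the two sides of \eqref{inner} are equal for every $r$. Hence
\eqref{outer} and Lemma \ref{lem1} give, for every $g$,
\begin{equation}\label{infty}
\lim_{\xi\to\pm\infty}|\xi|^{-7/6}\Psi_g(\xi)=\Phi_0[y,y^3](\pm1),
\qquad \pm\Phi_0[y,y^3](\pm1)>0 .
\end{equation}
Since $\Psi_g$ is affine in $g$, the limit is uniform for bounded $g$.

\begin{lemma}\label{lem3}
There are $g_0\in\mathbb R$ and $\xi_0>0$ with the following properties, where
$\widehat\Psi_g$ denotes $\Psi_g$ minus its tangent line at $\xi_0$.
\begin{enumerate}
\item[(a)] $\widehat\Psi_{g_0}$ has a zero of multiplicity exactly three at $\xi_0$,
and $\partial_g\Psi_g''(\xi_0)\neq0$.
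\item[(b)] $\widehat\Psi_{g_0}$ has three regular sign changes on intervals which do
not contain $\xi_0$.
\item[(c)] For some affine function $\ell_0$, the function $\Psi_{g_0}+\ell_0$ has
six regular sign changes.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=t^3-t^2$, $F=\Phi_0[t,W]$ and $J=\Phi_1[1,W]$. Then $\Psi_g=F+gJ$ up to an
affine function. As $\xi$ increases through $0$, the root $y_W(\xi)$ jumps from $0$
to $1$. Since $t/\sqrt{-W}$ is bounded near $t=0$, we obtain $F(0^-)=0$ and
\[
F(0^+)=\int_0^1t^2\sqrt{1-t}\,dt=\frac{16}{105},\qquad
F'(0^+)=\frac12\int_0^1\frac{dt}{\sqrt{1-t}}=1 .
\]

We need the higher derivatives as $\xi\to0^+$. Near $t=0$ put $\tau=t\sqrt{1-t}$.
Then
\[
-W=\tau^2,\qquad dt=(1+\tau+\cdots)\,d\tau,\qquad
t\,dt=(\tau+\tfrac32\tau^2+\cdots)\,d\tau .
\]
Fix a small $\tau_0>0$. The part of each integral outside $|\tau|\le\tau_0$ extends
analytically to $\xi=0$. The remaining part has the form
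$\int_{-\tau_0}^{\tau_0}\phi(\tau)\sqrt{\xi+\tau^2}\,d\tau$ up to an affine function,
and only the even part of $\phi$ contributes. Put $\Lambda=\log(1/\xi)$. Up to
bounded terms, the integrals over $|\tau|\le\tau_0$ of
\[
(\xi+\tau^2)^{-3/2},\quad \tau^2(\xi+\tau^2)^{-3/2},\quad
(\xi+\tau^2)^{-5/2},\quad \tau^2(\xi+\tau^2)^{-5/2}
\]
are $2/\xi$, $\Lambda$, $4/(3\xi^2)$ and $2/(3\xi)$, respectively. Differentiation
under the integral sign therefore gives
\begin{equation}\label{log}
\begin{aligned}
F''&=-\tfrac38\Lambda+O(1), & F'''&=\tfrac{3}{8}\xi^{-1}+O(\Lambda),\\
J''&=-\tfrac12\xi^{-1}+O(\Lambda),\qquad & J'''&=\tfrac12\xi^{-2}+O(\xi^{-1}).
\end{aligned}
\end{equation}

Consider $F_*(\xi)=F(\xi)-\frac{16}{105}-\xi$. By \eqref{log} it is negative for
small $\xi>0$, and by \eqref{infty} it is positive for large $\xi$. It is also
negative near $0^-$ and, by \eqref{infty}, near $-\infty$. We claim that
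$F_*(-2)>0$. Indeed, $y_W(-2)=-1$. For $t<-1$ the integrand of $F(-2)$ is
nonnegative, by concavity of the square root. For $-1<t<0$ it is at least
$t/\sqrt{-W}=-(1-t)^{-1/2}>-1$. So $F(-2)>-1$, which proves the claim. Thus $F_*$ has
three regular sign changes, two in $\xi<0$ and one in $\xi>0$.

Now take $\xi_0>0$ small, write $\Lambda_0=\log(1/\xi_0)$, and put
\[
g_0=-F''(\xi_0)/J''(\xi_0)=-\tfrac34\xi_0\Lambda_0(1+o(1)).
\]
Then $\Psi_{g_0}''(\xi_0)=0$, $J''(\xi_0)\ne0$ and
$\Psi_{g_0}'''(\xi_0)=-\frac38\xi_0^{-1}\Lambda_0(1+o(1))\neq0$. This is (a).

By \eqref{log}, $J(\xi_0)=O(1)$ and $J'(\xi_0)=O(\Lambda_0)$. Hence the tangent line
of $F+g_0J$ at $\xi_0$ tends to $\frac{16}{105}+\xi$ as $\xi_0\to0$. So
$\widehat\Psi_{g_0}\to F_*$ pointwise on $\xi\ne0$, and (b) holds for small $\xi_0$.

Finally, adding a small multiple of $\xi-\xi_0$ of the appropriate sign splits the
triple zero into three simple zeros and keeps the sign changes in (b). This proves
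(c).
\end{proof}

\section{The proof of Theorem \ref{thmA}}

We first construct a function
\begin{equation}\label{sum}
\Phi=\Phi_{L_5}[f_5,W_5]+\Phi_{L_3}[f_3,W_3]+\ell
\end{equation}
with $21$ regular sign changes. Here $W_n$ is monic of degree $n$,
$\deg f_n\le n-2$, $\ell$ is affine, and a level is regular if it is regular for both
$W_5$ and $W_3$.

The construction is a finite sequence of perturbations. Each is chosen after all the
earlier ones have been fixed. As its size tends to zero, the polynomials $W_n$ and
the values of $\Phi$ at regular levels tend to the previous ones. The sign changes
already obtained therefore persist.

We say that $\Phi$ has \emph{type} $(\sigma_-,\sigma_+)$ if it has the sign
$\sigma_-$ for small $\eta<0$ and the sign $\sigma_+$ for small $\eta>0$. Suppose
that a fixed punctured neighborhood of $0$ stays regular during a small perturbation.
Then each entry of the type that changes gives one new regular sign change, closer to
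$0$ than all the earlier ones. Table \ref{tab} outlines the construction.

\begin{table}[ht]
\centering
\caption{Outline of the construction.}\label{tab}
\begin{tabular}{|c|l|c|c|c|}
\hline
Step & Perturbation & Order at $0$ & Type & Sign changes\\ \hline
1 & none & $13/10$ & $(-,+)$ & 0\\
  & term $ay$ in $f_3$ & $7/6$ & $(+,-)$ & 2\\
  & term $by^2$ in $f_5$ & $11/10$ & $(-,+)$ & 4\\ \hline
2 & terms $dy^4+cy^3$ in $W_5$ & $7/6$ & $(+,-)$ & 6\\ \hline
3 & splitting the cusp of $W_3$ & $13/6$ & $(+,+)$ & 10\\ \hline
4 & change of $g$ & $2$ & $(-,-)$ & 12\\
  & change of $d$ & $11/6$ & $(+,+)$ & 14\\
  & term $ey$ in $f_5$ & $7/6$ & $(-,+)$ & 15\\ \hline
5 & splitting the cusp of $W_5$ & & & 21\\ \hline
\end{tabular}
\end{table}

\medskip\noindent{\bf Step 1.}
Start with $W_5=y^5$, $W_3=y^3$, $f_5=y^3$, $f_3=0$, $L_5=L_3=0$ and $\ell=0$. By
Lemma \ref{lem1} the type is $(-,+)$. Take $f_3=ay$ with $a<0$ small. Since
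$7/6<13/10$, the type becomes $(+,-)$. Then take $f_5=y^3+by^2$ with $b<0$ small.
Since $11/10<7/6$, the type returns to $(-,+)$. We have $4$ regular sign changes.

\medskip\noindent{\bf Step 2.}
Let $W_5=y^5+dy^4+cy^3$ with $d^2<c$. Then $W_5'>0$ for $y\ne0$, and
$|W_5|\ge\frac12(|y|^5+c|y|^3)$. Since $f_5=O(y^2)$, dominated convergence shows that
$\Phi_0[f_5,W_5](\eta)$ depends continuously on $(c,d)$, including at $(0,0)$. We
have the identity
\begin{equation}\label{ident}
y^3+by^2=\frac{b}{3c}W_5'+\Big(1-\frac{4bd}{3c}\Big)y^3-\frac{5b}{3c}y^4 .
\end{equation}
Choose $c>0$ small and $d=3c/(4b)$, so that $d^2<c$. By \eqref{ident} and Lemma
\ref{lem1}, now with $n=3$, there are constants $A$ and $D_\pm>0$ such that
\begin{equation}\label{five}
\Phi_0[f_5,W_5](\eta)=A\eta^2+(D_\pm+o(1))|\eta|^{13/6},\qquad \eta\to0^\pm .
\end{equation}
The term $a\Phi_0[y,y^3]$ therefore dominates again, and the type is $(+,-)$. We have
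$6$ regular sign changes.

\medskip\noindent{\bf Step 3.}
Let $g_0,\xi_0$ be as in Lemma \ref{lem3}. For small $r>0$ take
\[
W_3=y^3-ry^2-r^3\xi_0,\qquad f_3=a(y+rg).
\]
The substitution $y=rt$ shows that, for a suitable $\ell$,
\[
\Phi=\Phi_0[f_5,W_5]+\Theta,\qquad
\Theta(\eta)=ar^{7/2}\,\widehat\Psi_g(\xi_0+\eta/r^3).
\]
The function $\Theta$ is analytic near $0$, with $\Theta(0)=\Theta'(0)=0$ and
\[
\Theta''(0)=ar^{-5/2}(g-g_0)\,\partial_g\Psi_g''(\xi_0).
\]
We choose $g$ so that $\Theta''(0)=-2A$. Then $g=g_0+O(r^{5/2})$, and by \eqref{five}
the type of $\Phi$ is $(+,+)$.

By \eqref{infty}, $\Theta(\eta)\to a\Phi_0[y,y^3](\eta)$ as $r\to0$ for each
$\eta\ne0$. So the six earlier sign changes persist. Since \eqref{five} is
$O(\eta^2)$, we also have
\[
r^{-7/2}\,\Phi\big(r^3(\xi-\xi_0)\big)\to a\widehat\Psi_{g_0}(\xi),\qquad \xi\ne0 .
\]
The only levels which are not regular correspond to $\xi=0$ and $\xi=\xi_0$. Hence
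Lemma \ref{lem3}(b) gives three new regular sign changes.

Fix $\theta\in(0,\xi_0)$ so small that $[\xi_0-\theta,\xi_0+\theta]$ avoids these
three intervals and contains no zero of $\widehat\Psi_{g_0}$ other than $\xi_0$. By
Lemma \ref{lem3}(a), the values $\Phi(\pm r^3\theta)$ have opposite signs for small
$r$. One of them is negative, while the type is $(+,+)$. This gives one more regular
sign change, inside $0<|\eta|\le r^3\theta$. The total is $10$.

\medskip\noindent{\bf Step 4.}
From now on $r$ and $W_3$ are fixed. We make three successive small changes.

First, change $g$ in the definitions of $f_3$ and $\Theta$ so that
$\Theta''(0)+2A<0$. The type becomes $(-,-)$, and the total is $12$.

Second, change $d$ so that $1-4bd/(3c)>0$. By \eqref{ident} and Lemma \ref{lem1}, the
leading term now has order $11/6$ and the type is $(+,+)$. The total is $14$.

Third, take $f_5=y^3+by^2+ey$ with $e>0$. The choice $L_5=0$ is still allowed, because
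$c>0$. The leading term has order $7/6$ and the type is $(-,+)$. The total is $15$.

\medskip\noindent{\bf Step 5.}
We apply Lemma \ref{lem2} to $(f_5,W_5)$, with $\kappa=c$ and a new small parameter
$\rho>0$. With $\ell_0$ from Lemma \ref{lem3}(c), we replace $\Phi(\eta)$ by
\[
\Phi_\rho[f_5+e\rho g_0,\,W_5-c\rho y^2](\eta)+\Theta(\eta)
+e\sqrt c\,\rho^{7/2}\ell_0\Big(\frac{\eta}{c\rho^3}\Big).
\]
This function again has the form \eqref{sum}. For fixed $\eta$ its last term is
$O(\rho^{1/2})$, so by \eqref{outer} the $15$ earlier sign changes persist. Since
$\Theta=O(\eta^2)$, \eqref{inner} gives
\[
\rho^{-7/2}\,\Phi(c\rho^3\xi)\to e\sqrt c\,\big(\Psi_{g_0}(\xi)+\ell_0(\xi)\big),
\qquad \xi\neq0 .
\]
All levels near $0$ are regular for $W_3$. Hence Lemmas \ref{lem2} and \ref{lem3}(c)
give six further regular sign changes, and the total is $21$.

\medskip\noindent{\bf Step 6.}
It remains to pass from \eqref{sum} to \eqref{model}. Let $f_n$, $W_n$, $L_n$ and
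$\ell$ denote the final data. For large $T$, define $R_n\sim T^{1/n}$ by
$W_n(-R_n)=-T$, and put
\[
V_n(Y)=W_n(Y-R_n)+T,\qquad P_n(Y)=f_n(Y-R_n),\qquad h=T+\eta .
\]
For bounded $\eta$ and large $T$ we have $Y_n(h)=y_{W_n}(\eta)+R_n$, so regular levels
correspond to each other. By \eqref{Phi}, as $T\to\infty$,
\[
\sum_{n=3,5}\int_0^{Y_n(h)}P_n\sqrt{h-V_n}\,dY
=\Phi(\eta)-\ell(\eta)+A_T+B_T\eta+o(1),
\]
where
\[
\begin{aligned}
A_T&=\sum_n\int_{-R_n}^{-L_n}f_n\sqrt{-W_n}\,dy=O(T^{13/10}),\\
B_T&=\sum_n\int_{-R_n}^{-L_n}\frac{f_n\,dy}{2\sqrt{-W_n}}=O(T^{3/10}).
\end{aligned}
\]
Choose $\alpha,\beta$ so that the tangent line of
$\alpha(T+\eta)^{1/2}+\beta(T+\eta)^{3/2}$ at $\eta=0$ is $\ell(\eta)-A_T-B_T\eta$.
Solving the two linear equations shows that $\alpha T^{1/2}$ and $\beta T^{3/2}$ are
$O(T^{13/10})$. The second derivative of this function is then $O(T^{-7/10})$ for
bounded $\eta$. Consequently $m(T+\eta)\to\Phi(\eta)$, and $m$ has $21$ regular sign
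changes for large $T$. This proves Theorem \ref{thmA}. \qed

\section{The proof of Theorem \ref{thmB}}

Fix a function $m$ given by Theorem \ref{thmA}, and let $I\subset(0,\infty)$ be the
union of its $21$ intervals. For small $\mu>0$ put $\mu_n=(\mu/\kappa_n)^{1/n}$.

\medskip\noindent{\bf Step 1. The Hamiltonian.}
Since $H_x=0$ on $x=x_n(y,0)$, the derivative of $U_n(y,\lambda)$ with respect to
$\lambda$ at $\lambda=0$, in the direction $\varphi$, is $y\varphi(x_n(y,0),y)$. By
Proposition \ref{prop}(b), the coefficients of $y,\dots,y^4$ in $U_5$ and of $y,y^2$
in $U_3$ are therefore local coordinates on $\mathcal P_2$ near $0$. They vanish at
$\lambda=0$.

For $1\le j<n$, the coefficient of $y^j$ in $\mu V_n(y/\mu_n)$ is $O(\mu^{1-j/n})$.
So there is $\lambda=\lambda(\mu)\to0$ such that $U_n(y,\lambda)$ and
$\mu V_n(y/\mu_n)$ agree up to order $n-1$, for both $n=3$ and $n=5$. The coefficient
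of $y^n$ in $U_n$ tends to $\kappa_n$. Hence
\begin{equation}\label{conv}
\mu^{-1}U_n(\mu_nY,\lambda(\mu))\to V_n(Y)\quad\text{in $C^1$ on compact sets.}
\end{equation}

Let $k=\mu h$ with $h\in I$. By \eqref{conv}, for small $\mu$ the smallest positive
root $y_n(k)$ of $U_n=k$ is simple, and $y_n(k)/\mu_n\to Y_n(h)$ uniformly on $I$. The
region
\[
\Omega_n(k)=\{0\le y\le y_n(k),\ u^2\le k-U_n(y,\lambda)\}
\]
is thus bounded by a segment of the $x$-axis and an arc $\Gamma_n(k)$ which contains
no critical point of $H_\lambda$. On this region $y=O(\mu_n)$ and $u=O(\mu^{1/2})$. As
in Proposition \ref{prop}, $\Gamma_3(k)\cup(-\Gamma_5(k))$ is a closed orbit of
\eqref{sys} for $X=(-\partial_yH_\lambda,\partial_xH_\lambda)$. It crosses the axis
transversally at $x_\pm=(1\pm\sqrt{8k})^{1/2}$, surrounds $(1,0)$, and has diameter
$O(\mu^{1/5})$.

\medskip\noindent{\bf Step 2. The Melnikov function.}
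For $\varphi\in\mathcal P_2$ and $q_0,q_1\in\mathbb R$, consider the cubic field
\begin{equation}\label{pert}
X=\big(-\partial_yH_\lambda+\varepsilon p,\ \partial_xH_\lambda+\varepsilon q\big),
\end{equation}
where $p=\int_0^x\varphi(v,y)\,dv$ and $q=q_0+q_1(x^2-1)$. Parametrize the half-axis
$x>1$ by $k=H_\lambda(x,0)$. For small $\var\varepsilon$ the first return map is
defined and analytic on $\mu I$. Since $H_\lambda(x,0)$ is even, its displacement is
the sum of the increments of $H_\lambda$ along the two perturbed upper arcs. It
therefore equals $\varepsilon M(k)+O(\varepsilon^2)$, where
$M=\sum_n\int_{\Gamma_n}p\,dy-q\,dx$; compare \cite{LH}. By Green's formula,
\begin{equation}\label{mel}
M(k)=\sum_{n=3,5}\iint_{\Omega_n(k)}\varphi\,dx\,dy+2\int_{x_-}^{x_+}q\,dx .
\end{equation}

Near $p_n$ write $\varphi\,dx\,dy=G_n(u,y)\,du\,dy$. Then $G_n(0,y)$ is the product of
$\varphi(x_n(y,\lambda),y)$ and a positive analytic factor. By Proposition
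\ref{prop}(b), the linear map which sends $\varphi$ to the $(n-2)$-jets of $G_n(0,y)$,
$n=3,5$, is invertible for small $\lambda$, with bounded inverse. Choose
$\varphi=\varphi(\mu)$ so that
\[
G_n(0,y)=\frac{\mu^{4/5}}{2\mu_n}P_n\Big(\frac y{\mu_n}\Big)+O(y^{n-1}),\qquad n=3,5 .
\]
The prescribed coefficient of $y^j$ is $O(\mu^{4/5-(j+1)/n})$. This is bounded,
because $j\le n-2$. So $\varphi(\mu)$ is bounded, and the remainders are uniform in
$\mu$.

The term of $G_n$ which is linear in $u$ has zero integral over $\Omega_n$. The
remainder $O(|y|^{n-1}+u^2)$ contributes $O(\mu^{3/2})$, since $\Omega_n$ has area
$O(\mu^{1/2}\mu_n)$. With \eqref{conv}, this gives
\[
\mu^{-13/10}\iint_{\Omega_n(\mu h)}\varphi\,dx\,dy\to
\int_0^{Y_n(h)}P_n(Y)\sqrt{h-V_n(Y)}\,dY .
\]

For the last term of \eqref{mel}, put $z=\sqrt{8\mu h}$ and $w=x^2-1$. Then
\[
2\int_{x_-}^{x_+}q\,dx=\int_{-z}^{z}\frac{q_0+q_1w}{\sqrt{1+w}}\,dw
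=2q_0z\,(1+O(z^2))-\tfrac13q_1z^3(1+O(z^2)).
\]
We take $q_0=\alpha\mu^{4/5}/(2\sqrt8)$ and $q_1=-3\beta\mu^{-1/5}/8^{3/2}$.
Altogether,
\[
\mu^{-13/10}M(\mu h)\to m(h)\quad\text{on $I$, as } \mu\to0 .
\]

\medskip\noindent{\bf Step 3. The limit cycles.}
Fix $\mu$ so small that the following three conditions hold:
\begin{itemize}
\item $M(\mu h)$ has the sign of $m(h)$ at the ends of all $21$ intervals;
\item the closed orbits of Step 1 lie within $\delta/2$ of $(1,0)$;
\item the Hamiltonian system of Step 1 is within $\delta/2$ of \eqref{base}.
\end{itemize}
Then choose $\varepsilon>0$ sufficiently small. On each interval the displacement
function of \eqref{pert} is analytic and has opposite signs at the ends, so it has an
isolated zero in the interior. Each corresponding orbit meets the half-axis $x>1$
once. We thus obtain $21$ distinct nested crossing limit cycles in the
$\delta$-neighborhood of $(1,0)$, for a system within $\delta$ of \eqref{base}. The
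symmetry of \eqref{sys} gives $21$ more around $(-1,0)$. This proves Theorem
\ref{thmB}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
The change $(y,t)\mapsto(\nu y,\nu t)$, $\nu>0$, preserves the class \eqref{sys}. In
\eqref{nf} it multiplies $a_{ij}$ by $\nu^{j+1}$ and $b_{ij}$ by $\nu^j$. Each of the
conditions I--VI is homogeneous for these weights, and every field \eqref{nf} tends to
$(0,\frac12(x^3-x))$ as $\nu\to0$. Take any system satisfying the given condition. For
small $\nu$, its image still satisfies that condition and lies within $\delta/2$ of
the image of \eqref{base}. Fix such a $\nu$. The conclusion of Theorem \ref{thmB} is
invariant under this linear change, so it holds for the image of \eqref{base}, with
$\delta/2$ in place of $\delta$.
\end{proof}

\section{Conclusion}

We have shown that a fixed nilpotent bi-center of a $Z_2$-equivariant cubic switching
system can produce $42$ small-amplitude crossing limit cycles, with distribution
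$(21,21)$. This improves the bound $20$ of \cite{CLTY}. Our number is a lower bound
only, and we have not determined the exact cyclicity. The following questions remain
open.
\begin{enumerate}
\item Is $21$ the largest number of regular sign changes of a function of the form
\eqref{model}?
\item Can additional limit cycles, contained in one half-plane, coexist with the $42$
crossing ones near $(\pm1,0)$?
\item What is the cyclicity of a fixed non-Hamiltonian bi-center of \eqref{nf}?
Corollary \ref{cor} does not answer this, since its bi-center depends on $\delta$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AZK}
A. Atabaigi, H.R.Z. Zangeneh, R. Kazemi,
Limit cycle bifurcation by perturbing a cuspidal loop of order 2 in a Hamiltonian
system, Nonlinear Anal. 75 (2012) 1945--1958.

\bibitem{CHJ}
H. Chen, H. He, M. Jia,
Three configurations of twenty-five limit cycles in cubic systems,
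arXiv:2612.15971.

\bibitem{CLTY}
T. Chen, F. Li, Y. Tian, P. Yu,
Bi-center conditions and bifurcation of limit cycles in a class of
$Z_2$-equivariant cubic switching systems with two nilpotent points,
arXiv:2403.05744.

\bibitem{DRS}
F. Dumortier, R. Roussarie, J. Sotomayor,
Bifurcations of cuspidal loops, Nonlinearity 10 (1997) 1369--1408.

\bibitem{FGN}
G. Fazoli, L.F. Gouveia, D.D. Novaes,
Poincar\'e--Lyapunov characterization of fold-fold centers and new cyclicity lower
bounds for piecewise polynomial systems, arXiv:2612.39820.

\bibitem{Filippov}
A.F. Filippov,
Differential Equations with Discontinuous Righthand Sides, Kluwer, Dordrecht, 1988.

\bibitem{GT}
L.F.S. Gouveia, J. Torregrosa,
Local cyclicity in low degree planar piecewise polynomial vector fields,
Nonlinear Anal. Real World Appl. 60 (2021) 103278.

\bibitem{GYC}
L. Guo, P. Yu, Y. Chen,
Bifurcation analysis on a class of $Z_2$-equivariant cubic switching systems showing
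eighteen limit cycles, J. Differential Equations 266 (2019) 1221--1244.

\bibitem{HZY}
M. Han, H. Zang, J. Yang,
Limit cycle bifurcations by perturbing a cuspidal loop in a Hamiltonian system,
J. Differential Equations 246 (2009) 129--163.

\bibitem{JS}
G. Ji, Y. Sun,
Bifurcation for a class of piecewise cubic systems with two centers,
Electron. J. Qual. Theory Differ. Equ. 2022, No. 46, 1--12.

\bibitem{LLLY}
F. Li, Y. Liu, Y. Liu, P. Yu,
Bi-center problem and bifurcation of limit cycles from nilpotent singular points in
$Z_2$-equivariant cubic vector fields,
J. Differential Equations 265 (2018) 4965--4992.

\bibitem{LH}
X. Liu, M. Han,
Bifurcation of limit cycles by perturbing piecewise Hamiltonian systems,
Int. J. Bifurcation Chaos 20 (2010) 1379--1390.

\bibitem{YHZ}
P. Yu, M. Han, X. Zhang,
Eighteen limit cycles around two symmetric foci in a cubic planar switching
polynomial system, J. Differential Equations 275 (2021) 939--959.

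\end{thebibliography}

\end{document}
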